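\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ur}{\mathbf 1_{\mathrm{ur}}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
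\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Epsilon dichotomy for twisted linear models modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields, embedded in a quaternion algebra $D$. We extend the relation between twisted linear models on $\GL_n(D)$ and root numbers to representations in odd characteristic $\ell\neq p$. For cuspidal representations the conditions of Prasad and Takloo-Bighash are no longer sufficient, and we determine the condition that has to be added.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of order $q$, let $E/F$ be a quadratic extension, and let $\eta$ be the corresponding character of $F^\times$. Let $D\supset E$ be a quaternion algebra over $F$, and put $\varepsilon_D=1$ or $-1$ according as $D$ splits or not. Put $G=\GL_n(D)$ and $H=\GL_n(E)$. Fix a character $\chi$ of $E^\times$, viewed as a character of $H$ through the determinant, and put $\xi=\chi|_{F^\times}$. A smooth representation $\pi$ of $G$ is called \emph{distinguished} if
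\[
\Hom_H(\pi,\chi^{-1})\neq0.
\]
We call a Langlands parameter \emph{symplectic} (resp. \emph{orthogonal}) if it preserves a nondegenerate alternating (resp. symmetric) form with similitude factor $\xi^{-1}$. For a symplectic parameter $\phi$ put
\begin{equation}\label{eq-eps}
\varepsilon_\chi(\phi)=(\xi\eta)(-1)^{\dim\phi/2}\,\varepsilon(\tfrac12,\phi\otimes\Ind\chi,\psi),
\end{equation}
where $\Ind\chi=\Ind_{W_E}^{W_F}\chi$ and $\psi$ is a nontrivial additive character of $F$. For our pair $(G,H)$, the conjecture of Prasad and Takloo-Bighash reads as follows.

\begin{conjecture}[\cite{PTB}]\label{conj}
The parameter $\phi$ of a distinguished irreducible complex representation of $G$ satisfies:
\begin{itemize}
\item[(1)] $\phi$ is symplectic;
\item[(2)] $\varepsilon_\chi(\phi)=\varepsilon_D^n$.
\end{itemize}
For a discrete series representation, these conditions also imply distinction.
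\end{conjecture}

For $n=1$ this is the theorem of Tunnell and Saito. For $\chi=1$ the conjecture is known, for all central simple algebras, by \cite{Xue,Sec24,Suz,SX,Mat25}. For general $\chi$, special families are treated in \cite{Cho,CM}. Xue and Yan \cite{XY} proved the forward direction for all $\chi$, and the converse when $\xi$ is trivial and the base change to $\GL_{2n}(E)$ is supercuspidal. All these results concern complex representations. Distinction modulo a prime has been studied for Galois involutions, see \cite{Sec19,CLL,KMS}.

In this paper we take $\pi$ and $\chi$ with coefficients in $\Fl$, where $\ell$ is any prime different from $2$ and $p$. An irreducible $\Fl$-representation $\pi$ has a semisimple parameter $\phi_\pi:W_F\to\GL_{2n}(\Fl)$. We define $\varepsilon_\chi(\phi_\pi)$ by \eqref{eq-eps}, with the central value of Deligne's modular $\gamma$-factor in place of the $\varepsilon$-factor (see Section~\ref{sec-spectral}). For complex discrete series the two definitions agree. Let $\nu$ be the normalized absolute value. Our first main result extends the forward direction.

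\begin{theorem}\label{thm-forward}
Let $\pi$ be a distinguished irreducible $\Fl$-representation of $G$. Then $\phi_\pi$ satisfies \textup{(1)}. It satisfies \textup{(2)} if $\nu^{1/2}$ is not a constituent of $\phi_\pi\otimes\Ind\chi$.
\end{theorem}

The last hypothesis cannot be dropped, since a semisimple parameter does not separate the trivial and the Steinberg representation of $\GL_2(F)$.

Our second main result is the dichotomy for cuspidal representations. Recall that modulo $\ell$ a cuspidal representation, that is, an irreducible one with no proper Jacquet modules, may be a subquotient of a properly induced representation. It is called supercuspidal if this does not happen. A cuspidal representation is determined among cuspidal ones by its parameter, with one family of exceptions in which $\pi$ and $\pi\nu$ share a parameter. The exceptions occur only if $D$ is ramified and the constituents of $\phi_\pi$ have odd dimension. For $\ell$-adic representations, distinction refers to the Teichm\"uller lift of $\chi$.

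\begin{theorem}\label{thm-main}
Let $n\geq2$ and let $\phi$ be the parameter of a cuspidal $\Fl$-representation of $G$. The following are equivalent.
\begin{itemize}
\item[(a)] Some cuspidal $\Fl$-representation of $G$ with parameter $\phi$ is distinguished.
\item[(b)] $\phi$ is the reduction of the parameter of a distinguished cuspidal $\ell$-adic representation of $G$.
\item[(c)] $\phi$ satisfies \textup{(1)}, \textup{(2)} and
\begin{itemize}
\item[(3)] either $\phi$ is irreducible, or $\phi\otimes\nu^{1/2}$ is orthogonal.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{corollary}
Let $n\ge2$. A cuspidal $\Fl$-representation of $\GL_{2n}(F)$ is distinguished if and only if it has a distinguished cuspidal $\ell$-adic lift, if and only if its parameter satisfies \textup{(1)}, \textup{(2)} and \textup{(3)}.
\end{corollary}

Condition (3) is not a consequence of (1) and (2). Suppose that $q\equiv1\pmod\ell$, and let $\sigma$ be the parameter of a distinguished supercuspidal representation of $\GL_4(F)$. The cuspidal representation of $\GL_{4\ell}(F)$ with parameter $\sigma^{\oplus\ell}$ satisfies (1) and (2) but not (3), so it is not distinguished. Thus the literal analogue of the converse in Conjecture~\ref{conj} is false. For reducible $\phi$, conditions (1) and (3) say that the symplectic Lie algebra contains an \emph{invertible} element which transforms like a monodromy operator. Such operators appear in the modular correspondence of Kurinczuk and Matringe \cite{KM}.

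The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) rest on the complex cuspidal case for arbitrary $\chi$, which we prove by Matringe's method of intertwining periods \cite{Mat25}. For supercuspidal representations, the remaining implication follows by lifting a period to a projective cover, an idea also used in \cite{CLL}. The main work concerns the other cuspidal representations. Their projective covers involve noncuspidal $\ell$-adic representations, which can be distinguished even when no cuspidal lift is. To handle this we consider the generic part $W(S)$ of $S=\cInd_H^G\chi^{-1}$, and two natural maps from $W(S)$ to the generic part of a Jacquet module of $S$ and back. When (c) fails, a certain discrete series attached to a segment of length two is not distinguished, and this allows us to divide the first map by a linear factor. A residue computation then shows that the composite is invertible, which excludes a cuspidal quotient.

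Two limitations should be stated. When $\pi\not\cong\pi\nu$ share a parameter, Theorem~\ref{thm-main} decides whether one of them is distinguished, but we do not determine which. We also leave out $\ell=2$, where signs are invisible. The hypothesis $n\geq2$ is necessary: if $\ell\mid q+1$, $E/F$ is unramified, $D$ is ramified and $\chi=1$, the trivial character of $D^\times$ violates (2).

The paper is organized as follows. Section~\ref{sec-prelim} collects facts on modular representations. Section~\ref{sec-geometric} describes the Jacquet modules of $S$, and Section~\ref{sec-spectral} contains the computations with parameters. The forward and converse directions are proved in Sections~\ref{sec-forward} and~\ref{sec-converse}. The complex case is treated in Appendix~\ref{appendix}.

\section{Preliminaries}\label{sec-prelim}

Let $\Lambda$ be the ring of integers in a finite extension of the fraction field of the Witt vectors of $\Fl$, with uniformizer $\varpi$. We enlarge it when necessary. Let $K$ be an algebraic closure of its fraction field, identified with $\mathbb C$. This fixes $q^{1/2}$. The symbol $\equiv$ denotes congruence modulo the maximal ideal, and reductions of representations are semisimplified. The Teichm\"uller lift of $\chi$, which has finite order prime to $\ell$, is again written $\chi$.

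\subsection{Representations in characteristic zero}
Write $G=\GL_m(C)$, with $(C,m)=(F,2n)$ if $D$ splits and $(C,m)=(D,n)$ otherwise. Then $\varepsilon_D^n=(-1)^m$. Put $G_j=\GL_j(C)$. If $E$ embeds in $\Mat_j(C)$, let $H_j$ be its centralizer in $G_j$. Distinction and conditions (1)--(3) then make sense for $G_j$, with $(-1)^j$ in (2). We write $i_P$ or $\times$ for normalized parabolic induction and $r_P$ for the normalized Jacquet functor. Characters of $F^\times$ are viewed as characters of $G_j$ through the reduced norm. For representations and for parameters we put $\pi^*=\pi^\vee\otimes\xi^{-1}$, and \emph{self-dual} means $\pi\cong\pi^*$.

A cuspidal $K$-representation $\rho$ of $G_j$ has parameter $\sigma\boxtimes\Sym^{e-1}$ with $\sigma$ irreducible. Here $e=2$ if $C=D$ and $\dim\sigma$ is odd, and $e=1$ otherwise. The representation $\rho\nu^{-e/2}\times\rho\nu^{e/2}$ has length two. Let $Z(\rho)$ be its irreducible subrepresentation and $\St(\rho)$ its discrete series quotient. We call $\sigma$ \emph{exceptional} if it is a constituent of $\Ind\chi^{-1}$.

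\begin{theorem}\label{thm-complex}
Let $\rho$ be a cuspidal $K$-representation of $G_j$ with parameter $\sigma\boxtimes\Sym^{e-1}$.
\begin{itemize}
\item[(i)] $\rho$ is distinguished if and only if its parameter satisfies \textup{(1)} and \textup{(2)}. If $e=2$, this means that $\sigma$ is exceptional.
\item[(ii)] If $\rho$ is self-dual, then $\St(\rho)$ is distinguished if and only if $\sigma$ is orthogonal and not exceptional.
\end{itemize}
\end{theorem}

The necessity in (i) is the cuspidal case of \cite[Theorem 1.2]{XY}. The rest is proved in Appendix~\ref{appendix}.

\subsection{The integral centre}\label{sec-centre}
By \cite{FS} and \cite[Theorem 1.0.3]{HKW}, the excursion algebra of the dual group acts on smooth $\Lambda[G_j]$-modules. The action is compatible with parabolic induction, and on an irreducible $K$-representation it is given by the semisimplified Langlands parameter. Its action on an irreducible $\Fl$-representation $\pi$ defines $\phi_\pi$. For $C=F$ this is the correspondence of Vign\'eras \cite{Vig}. By \cite{DHKM}, second adjointness holds over $\Lambda$. Moreover, in bounded depth the excursion algebra acts through a finitely generated $\Lambda$-algebra $\cZ$, over which the Hecke algebras of $G$ and of its Levi subgroups are finite. We always project to a sufficiently large bounded depth.

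Fix an irreducible $\Fl$-representation $\pi$ of $G$, and let $\widehat\cZ$ be the completion of $\cZ$ at $\pi$. By finiteness, $\pi$ has a projective cover $\mathsf P$ among the modules over the completed Hecke algebra. Put
\[
W(V)=\Hom_G(\mathsf P,V\otimes_{\cZ}\widehat\cZ).
\]
The functor $W$ is exact, commutes with direct sums, and takes torsion-free $\Lambda$-modules to torsion-free ones. If $V$ is an $\Fl$-representation of finite length, then $\dim W(V)$ is the multiplicity of $\pi$ in $V$.

\subsection{Parameters}\label{sec-param}
Let $I'$ be the kernel of a surjection from the inertia group $I_F$ onto $\Z_\ell$. Let $\tau$ be an irreducible $\Fl$-representation of $I'$, and let $W_L$ be its stabilizer in $W_F$. By \cite[\S2.4.4]{CHT}, $\tau$ lifts uniquely to $\Lambda$, and the lift has a unique extension to $I_L$ whose determinant has order prime to $\ell$. We extend it further to $W_L$ and keep the name $\tau$. Write $W_L/I'=t^{\Z_\ell}\rtimes\Fr^{\Z}$, with $\Fr$ a geometric Frobenius. Over both $\Fl$ and $K$, the functor
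\[
V\longmapsto[V]=\Ind_{W_L}^{W_F}(\tau\otimes V)
\]
is an equivalence from the representations of $W_L/I'$ to those representations of $W_F$ whose restriction to $I'$ is a sum of conjugates of $\tau$.

Let $q_L$ be the residue cardinality of $L$, let $o$ be its order in $\Fl^\times$, and put $v=q_L^{1/2}$. Let $\sigma_x=[V]$, where $V$ is the character $(t,\Fr)\mapsto(1,x)$. Then $\sigma_x\nu^{-1/2}=\sigma_{vx}$. Over $\Fl$ these are all the irreducible objects. Over $K$ the others are said to be of \emph{ramified type}. For them $V$ is induced from a character $(t,\Fr^r)\mapsto(\zeta,a)$, where $\zeta\neq1$ is a root of unity of $\ell$-power order and $r$ is the order of $q_L$ modulo the order of $\zeta$. The integer $r$ runs through all $o\ell^j$ with $j\geq0$. If $a$ is a unit, the reduction of $[V]$ is the \emph{cycle}
\[
\cC(r,a)=\bigoplus_{x^r=a}\sigma_x ,
\]
the roots being taken in $\Fl$ with multiplicity. Each constituent of a cycle has odd multiplicity.

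\subsection{Cuspidal representations modulo $\ell$}\label{sec-modular}
Let $\rho_x$ be the cuspidal $K$-representation with parameter $\sigma_x\boxtimes\Sym^{e-1}$, say of $G_b$, and put $Q=q_L^e$. Then $\rho_x\nu^{-e}=\rho_{Qx}$. A \emph{line} is a coset of $Q^{\Z}$ in $\Fl^\times$. We use the following results of M\'inguez and S\'echerre \cite{MS14a,MS14b,MS17}, which are due to Vign\'eras when $C=F$.
\begin{itemize}
\item[(M1)] For a unit $x$, the reduction $\bar\rho_x$ is irreducible and supercuspidal, and it determines $x$ modulo the maximal ideal. Every supercuspidal representation arises in this way for some $\tau$. The supercuspidal support of an irreducible representation is unique.
\item[(M2)] A cuspidal representation which is not supercuspidal is determined by its supercuspidal support. This support is $\ell^j\sum_{x\in\cL}\bar\rho_x$ for a line $\cL$ and some $j\geq0$.
\item[(M3)] The reduction of an integral cuspidal $K$-representation is either irreducible, or equal to $\pi'\oplus\pi'\nu$ with $\pi'\not\cong\pi'\nu$ irreducible.
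\item[(M4)] The product $\times$ is commutative in the Grothendieck group. A cuspidal representation occurs at most once in a product of cuspidal ones, and it does not occur in a product having the reduction of $Z(\rho_x)$ as a factor.
\end{itemize}
The last sentence holds because cuspidal representations are residually nondegenerate in the sense of \cite[\S8]{MS14a}, whereas the reduction of $Z(\rho_x)$ is not.

It follows that the parameter of a cuspidal $\Fl$-representation is irreducible or a cycle if $e=1$. If $e=2$, it is $\sigma_{xv}\oplus\sigma_{x/v}$ in the supercuspidal case. In the other case it is a cycle if $o$ is even, and the double of a cycle if $o$ is odd. Two cuspidal representations share a parameter only if $e=2$ and the parameter is a cycle, and they are then of the form $\pi$ and $\pi\nu$.

\section{The geometric side: Jacquet modules of the symmetric space}\label{sec-geometric}

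With coefficients in $\Lambda$, put
\[
S_j=\cInd_{H_j}^{G_j}\chi^{-1},\qquad B_j=\cInd_{G_j}^{G_j\times G_j}\xi^{-1},\qquad S=S_m.
\]
We set $S_0=\Lambda$, and $S_j=0$ if $H_j$ is not defined. An element of the normalizer of $H$ induces the Galois conjugation on $E$, and the product of $\chi$ with its conjugate is $\xi\circ N_{E/F}$. Hence Frobenius reciprocity shows that an irreducible $\pi$ is distinguished if and only if $\pi^*$ is a quotient of $S$, after extension of scalars.

\begin{lemma}\label{lem-geometric}
Let $P$ be the standard parabolic subgroup of type $(m_1,\dots,m_k)$. Then $r_PS$ has a filtration indexed by the symmetric matrices $(m_{ij})$ of nonnegative integers with row sums $m_i$. The piece attached to $(m_{ij})$ is parabolically induced from
\[
\bigotimes_iS_{m_{ii}}\otimes\bigotimes_{i<j}B_{m_{ij}},
\]
where $B_{m_{ij}}$ is a representation of the blocks $(i,j)$ and $(j,i)$. For $k=2$, the piece with the largest $m_{12}$ is a submodule.
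\end{lemma}

\begin{proof}
This is the geometric lemma of Bernstein and Zelevinsky, whose proof applies over $\Lambda$. We recall the orbit data from \cite{Cho,BM,Suz}. The $H$-orbit of a flag is determined by its position relative to its translate by a nonzero element of $E$ of trace zero. This position is a matrix as above for which all $H_{m_{ii}}$ are defined. Let $M$ be the Levi subgroup of $P$, and let $P'=M'N'$ be standard of type $(m_{11},m_{12},\dots,m_{kk})$. The image in $M$ of the stabilizer of a suitable representative is
\[
\Bigl(\prod_iH_{m_{ii}}\times\prod_{i<j}G_{m_{ij}}\Bigr)\ltimes(M\cap N'),
\]
with $G_{m_{ij}}$ embedded diagonally in two blocks. On the first factor, the modulus character of the stabilizer is $\delta_{P'}^{1/2}$. Since $\chi$ restricts to $\xi$ on $G_{m_{ij}}$, the filtration by orbits has the stated pieces.
\end{proof}

A \emph{symmetric family} is a product $\kappa_1\times\dots\times\kappa_k$ together with an involution of the set of factors, of the following kind. A fixed factor is a distinguished cuspidal $K$-representation. Two exchanged factors are $\kappa_w$ and $\kappa_w^*$, where $\kappa_w$ is the universal unramified twist of a cuspidal representation $\kappa$. The family is thus a module over a Laurent polynomial ring, with one variable $w$ for each pair. Its specializations are called its members.

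\begin{proposition}\label{prop-families}
The representation $S_K=S\otimes K$ has a finite filtration whose graded pieces embed in direct sums of symmetric families. Every irreducible $\Fl$-quotient $\pi$ of $S$ occurs in the reduction of an integral member of a symmetric family.
\end{proposition}

\begin{proof}
The natural map from $S_K$ to $\bigoplus_Pi_P((r_PS_K)^{\mathrm{cusp}})$ is injective, since no Jacquet module of its kernel has a cuspidal part. By Lemma~\ref{lem-geometric}, $(r_PS_K)^{\mathrm{cusp}}$ is filtered by tensor products of the cuspidal parts of the $S_{j,K}$ and $B_{j,K}$. The former has a central character, so it is a direct sum of distinguished cuspidal representations. The latter embeds, by Fourier transform, in a direct sum of families $\kappa_w\otimes\kappa_w^*$. This gives the first assertion.

Form $W$ with respect to $\pi$. The module $W(S)$ is torsion-free and surjects onto $W(\pi)\neq0$. Hence $W(S_K)\neq0$, and $W(I)\neq0$ for some symmetric family $I$. Its fixed factors are integral, and we may choose the $\kappa$ integral. The ring of Laurent polynomials over $\Lambda$ is finite over $\cZ$, so tensoring with $\widehat\cZ$ replaces it by its completions along finitely many residue polydiscs. On each of these, the rank of $W(I)$ is the multiplicity of $\pi$ in the reduction of a member.
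\end{proof}

\section{The spectral side: parameters and root numbers}\label{sec-spectral}

\subsection{Root numbers modulo $\ell$}
Deligne \cite[\S6]{Del} attaches to an $\Fl$-representation $V$ of $W_F$ local constants which give a factor $\gamma(s,V,\psi)\in\Fl(q^{-s})$; see also \cite{KM}. It is multiplicative and compatible with reduction. Its order at $s=\frac12$ is the multiplicity of $\nu^{-1/2}$ in $V$ minus that of $\nu^{1/2}$. If $\phi$ is self-dual, then $\phi\otimes\Ind\chi$ is isomorphic to its contragredient, so this order is zero. Hence $\varepsilon_\chi(\phi)$ is defined for symplectic $\phi$. The identity $\gamma(s,V,\psi)\gamma(1-s,V^\vee,\psi)=\det V(-1)$ gives
\begin{equation}\label{eq-pair}
\varepsilon_\chi(\phi'\oplus\phi'^*)=1
\end{equation}
whenever $\gamma(s,\phi'\otimes\Ind\chi,\psi)$ has order zero at $\frac12$. Over $K$, \eqref{eq-pair} always holds.

\begin{lemma}\label{lem-reduction}
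Let $\tilde\phi$ be an integral semisimple symplectic $K$-representation of $W_F$, with reduction $\phi$. Then $\phi$ is symplectic and $\varepsilon_\chi(\phi)=(-1)^h\varepsilon_\chi(\tilde\phi)$, where $h$ is the number of Frobenius eigenvalues $a$ on $(\tilde\phi\otimes\Ind\chi)^{I_F}$ with $a\equiv q^{1/2}$.
\end{lemma}

\begin{proof}
There is a stable lattice $\mathsf L$ with $\varpi\mathsf L^\vee\subset\mathsf L\subset\mathsf L^\vee$. Both $\mathsf L/\varpi\mathsf L^\vee$ and $\mathsf L^\vee/\mathsf L$ are symplectic, and so are their semisimplifications. The eigenvalues $a$ are permuted by inversion. Therefore, with $Y=q^{1/2-s}$, the $\gamma$-factor of $\tilde\phi\otimes\Ind\chi$ is its $\varepsilon$-factor times
\[
\prod_a\frac{1-aq^{-1/2}Y}{1-aq^{-1/2}Y^{-1}}.
\]
The reduction of each factor has value $-1$ at $Y=1$ if $a\equiv q^{1/2}$, and value $1$ otherwise.
\end{proof}

\subsection{Self-dual cycles}
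Keep the notation of Section~\ref{sec-param}, and assume that $\tau^*|_{I'}$ is conjugate to $\tau|_{I'}$. This holds if some $[V]$ is self-dual. Let $W_{L_0}$ be the stabilizer of the set $\{\tau|_{I'},\tau^*|_{I'}\}$. As $\ell$ is odd, $L/L_0$ is trivial or unramified quadratic. By the uniqueness of the extension to $I_L$, we may twist $\tau$ by an unramified character so that it becomes self-dual in the first case and conjugate self-dual in the second. Let $c_\tau=\pm1$ be its sign. Forms of sign $\epsilon$ on $[V]$ then correspond to invariant (resp. conjugate invariant) forms of sign $c_\tau\epsilon$ on $V$. In particular $\sigma_x^*=\sigma_{1/x}$. Over both $K$ and $\Fl$, the sign of $\sigma_{\pm1}$ is $c_\tau$ if $L=L_0$, and $\pm c_\tau$ otherwise.

An exceptional representation is orthogonal, has dimension at most two and irreducible reduction, and $I_F$ acts on it through a group of order prime to $\ell$. So if it has the form $[V]$, it is $\sigma_{\pm1}$. Let $\phi$ be a symplectic cycle. Apply Lemma~\ref{lem-reduction} and \eqref{eq-pair} to the lift $\bigoplus\sigma_x$ in which each $x$ is a Teichm\"uller lift. This gives
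\begin{equation}\label{eq-cycle}
\varepsilon_\chi(\phi)=(-1)^{h}\prod_{x=\pm1,\ \sigma_x\subset\phi}\varepsilon_\chi(\sigma_x),\qquad
h=\#\{x=\pm1:\sigma_x\text{ exceptional},\ \sigma_{vx}\subset\phi\},
\end{equation}
where the signs on the right are computed over $K$.

\begin{lemma}\label{lem-lift}
Let $\phi=\cC(r,a)$ be a cycle. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is symplectic and $\phi\nu^{1/2}$ is orthogonal;
\item[(ii)] $\phi$ has a symplectic irreducible lift $\tilde\phi$ of ramified type.
\end{itemize}
In this case $\varepsilon_\chi(\tilde\phi)=\varepsilon_\chi(\phi)$ for every such lift.
\end{lemma}

\begin{proof}
Both conditions force $a=\pm1$. Since the multiplicities are odd, a self-dual cycle has a form of a given sign if and only if all its self-dual constituents have that sign. Note that $\phi\nu^{1/2}=\cC(r,av^o)$, and that $v^o=-1$ in $\Fl$ if $o$ is even.

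Suppose $L=L_0$. If $o$ is odd, both $\phi$ and $\phi\nu^{1/2}$ have a constituent of sign $c_\tau$, so (i) fails. If $o$ is even, $\cC(r,1)$ contains both $\sigma_{\pm1}$ and $\cC(r,-1)$ contains neither, so (i) means $ac_\tau=-1$. On the other hand, the representation $V$ attached to $(\zeta,a)$ is isomorphic to its dual if and only if $\zeta^{-1}$ is conjugate to $\zeta$, that is, if and only if $o$ is even. Its sign is then $a$.

Suppose $L\neq L_0$, so that $v=q_{L_0}$. If $o$ is even, one of $\phi$ and $\phi\nu^{1/2}$ has constituents of both signs, so (i) fails. If $o$ is odd, (i) means $ac_\tau=-1$ and $v^o=-1$. On the other hand, $V$ is conjugate self-dual if and only if $\zeta^{v^i}=\zeta^{-1}$ for some odd $i$, that is, if and only if $o$ is odd and $v^o=-1$. Its sign is again $a$.

This proves the equivalence. A lift of ramified type is not an unramified twist of an exceptional representation, so $h=0$ in Lemma~\ref{lem-reduction}.
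\end{proof}

\begin{proposition}\label{prop-good}
Let $\pi$ be a cuspidal $\Fl$-representation of $G$ which is not supercuspidal, and suppose that its line $\cL$ is stable under inversion. Assume that for $x=\pm1$:
\begin{itemize}
\item[(i)] if $x\in\cL$, then $\rho_x$ is distinguished;
\item[(ii)] if $v^ex\in\cL$, then $\St(\rho_x)$ is distinguished.
\end{itemize}
Then $\phi_\pi$ satisfies \textup{(1)}, \textup{(2)} and \textup{(3)}.
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm-complex}. If $e=1$, then $\phi_\pi$ is a cycle supported on $\cL$. By (i) its self-dual constituents are symplectic, with $\varepsilon_\chi=(-1)^b$. By (ii) those of $\phi_\pi\nu^{1/2}$ are orthogonal and not exceptional. This gives (1) and (3), and \eqref{eq-cycle} gives (2).

Let $e=2$. If $o$ were odd, $\cL$ would contain both $x$ and $q_Lx$ for some $x=\pm1$. Then $\sigma_x$ would be exceptional by (i) and not exceptional by (ii). So $o$ is even, and for each $x=\pm1$ exactly one of $x$ and $q_Lx$ lies in $\cL$. Thus $\sigma_x$ is exceptional if and only if $x\in\cL$. The cycle $\phi_\pi$ is supported on $vq_L^{\Z}$, which does not contain $\pm1$, so it is symplectic. The representations $\sigma_{\pm1}$ have odd dimension, so (3) holds. Finally \eqref{eq-cycle} gives
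\[
\varepsilon_\chi(\phi_\pi)=(-1)^{\#(\cL\cap\{\pm1\})}=(-1)^{\#\cL}=(-1)^m.\qedhere
\]
\end{proof}

\section{The forward direction}\label{sec-forward}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm-forward}]
By Proposition~\ref{prop-families}, $\phi_\pi^*$ is the reduction of the semisimplification of
\[
\bigoplus_i(\phi_i\oplus\phi_i^*)\oplus\bigoplus_j\phi_j',
\]
where the $\phi_i$ are parameters of cuspidal representations and the $\phi'_j$ are parameters of distinguished cuspidal representations. Theorem~\ref{thm-complex} and Lemma~\ref{lem-reduction} give (1). If $\nu^{1/2}$ does not occur in $\phi_\pi\otimes\Ind\chi$, neither does $\nu^{-1/2}$. The Euler factors in the $\gamma$-factors of all the summands are then units at $s=\frac12$, so evaluation at $\frac12$ commutes with reduction. Now (2) follows from \eqref{eq-pair} and Theorem~\ref{thm-complex}.
\end{proof}

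\subsection{The cuspidal case: first reductions}
The rest of this section proves (a)$\Rightarrow$(c) in Theorem~\ref{thm-main}. Assume that (a) holds and (c) fails. By Theorem~\ref{thm-forward}, $\phi$ is self-dual. Hence $S$ has a cuspidal quotient $\pi$ with parameter $\phi$, and we may use the notation of Section~\ref{sec-spectral}. We form $W$ with respect to $\pi$. We first claim:
\begin{itemize}
\item[$(*)$] No distinguished cuspidal $K$-representation of ramified type has a parameter whose reduction is contained in $\phi$.
\end{itemize}
Indeed, by Theorem~\ref{thm-complex} such a parameter is an irreducible representation of $W_F$ satisfying (1) and (2). Its reduction is a cycle $\cC(r,a)$ of even dimension, so $o$ is even if $e=2$. By Section~\ref{sec-modular}, $\phi$ is then a cycle as well, and both are odd multiples of $\cC(o,a)$. Lemma~\ref{lem-lift} now shows that $\phi$ satisfies (c), contrary to our assumption.

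Suppose that $\pi$ is supercuspidal. The member given by Proposition~\ref{prop-families} has a single factor, which is distinguished, and by $(*)$ it is $\rho_{\pm1}$. If $e=2$, then $\sigma_{\pm1}$ is exceptional and $n=1$, which is excluded. If $e=1$, then $\dim\sigma_{\pm1}\geq4$, so $h=0$ in Lemma~\ref{lem-reduction} and (c) holds. Therefore $\pi$ is not supercuspidal. Let $\cL$ be its line.

\begin{lemma}\label{lem-odd}
Consider an integral member of a symmetric family whose reduction contains $\pi$, and let $\rho_{x_i}$ be its factors which are not of ramified type. The multiset $\{x_i\}$ is stable under inversion and reduces to an odd multiple of $\cL$.
\end{lemma}

\begin{proof}
The first assertion is clear. By $(*)$, the factors of ramified type come in pairs $\kappa,\kappa^*$. The constituents of their reductions are cuspidal, with parameter invariant under twisting by $\nu$. So the supercuspidal support of such a constituent is a multiple of a line. Each pair therefore contributes an even multiple of $\cL$ to the support of $\pi$, and we conclude by (M1) and (M2).
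\end{proof}

Such a member exists by Proposition~\ref{prop-families}. Hence $\cL=\cL^{-1}$. Moreover, if $x=\pm1$ lies in $\cL$, then $\rho_x$ is a fixed factor of this member, so it is distinguished. By Proposition~\ref{prop-good} there is $x_0=\pm1$ such that
\begin{equation}\label{eq-bad}
u=v^ex_0\in\Lambda^\times\text{ reduces into }\cL,\qquad\text{and }\St(\rho_{x_0})\text{ is not distinguished.}
\end{equation}
We have $u^2=Q$ and an exact sequence
\[
0\to Z(\rho_{x_0})\to\rho_u\times\rho_{1/u}\to\St(\rho_{x_0})\to0.
\]
If $Q\equiv1$ we may assume $u\equiv1$, after twisting $\tau$ by the unramified quadratic character. In all cases, $u+1$ is then a unit and $u-1$ has the same valuation as $Q-1$.

\subsection{Two natural maps}
Let $P$ be the standard parabolic subgroup with Levi subgroup $M=G_b\times G_{m-b}$, and let $\bar P$ be its opposite. The functors $W\circ i_P$ and $W\circ i_{\bar P}$ are represented by the finitely generated projective modules $r_P\mathsf P$ and $r_{\bar P}\mathsf P$. These have the same cosocle by (M4), so they are isomorphic. We fix an isomorphism and write $W_M$ for both functors.

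For a representation $V$ of $M$, let $V^\flat$ be the direct summand of $V\otimes_\cZ\widehat\cZ$ on which the excursion algebra of $G_b$ acts through its completion at the parameter of $\bar\rho_u$. This parameter does not come from a proper Levi subgroup of $G_b$. Hence $\flat$ kills representations that are properly induced in the first factor.

Write a lift of this parameter as $[V']$, so that $\dim V'=e$. The completion contains the function $x=\det V'(\Fr)^{1/e}$, where we take the root congruent to $u$. Its value on $\rho_y$ is $y$ when $y\equiv u$. Let $\ell^i$ be the largest power of $\ell$ dividing $Q-1$. For a cuspidal representation, the eigenvalues of $V'(t)$ are $\ell^i$-th roots of unity, either all trivial or all nontrivial. Thus
\[
\ur=\frac1{e\ell^i}\sum_{0\leq j<\ell^i}\tr V'(t)^j
\]
acts over $K$ as the idempotent which kills the representations of ramified type. The element $(u-1)\ur$ is integral.

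The unit $V\to i_Pr_PV$ and the counit $i_{\bar P}r_PV\to V$ of the two adjunctions give maps
\[
W(V)\xrightarrow{\ \alpha\ }W_M\bigl((r_PV)^\flat\bigr)\xrightarrow{\ \beta\ }W(V)
\]
which are natural in $V$. Since $r_P\pi=0$, the image of $\beta$ in $W(S)$ lies in the kernel of the surjection $W(S)\to W(\pi)\neq0$. We will reach a contradiction by showing that $\beta$ is surjective for $V=S$.

We first compute $\beta\alpha$ on induced representations. Let $\kappa_1\times\dots\times\kappa_k$ be a product of integral cuspidal representations whose reduction contains $\pi$. Choose lattices, and twist each $\kappa_i$ by the universal unramified character congruent to $1$. We obtain a representation $I$ over $\cT=\Lambda[[w_1-1,\dots,w_k-1]]$, and $W(I)$ is free of rank one by (M3) and (M4). Write the factors which are not of ramified type as $\rho_{x_i}$ with $x_i\in\cT$, and put $J=\{j:x_j\equiv u\}$. For $j\in J$ let $V_j$ be the representation $\rho_{x_j}\otimes(\times_{i\neq j}\kappa_i)$ of $M$.

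\begin{lemma}\label{lem-scalar}
There is a unit $U\in\cT[[X-u]]$ such that, for every $f$ in the Bernstein centre of $M$ over $K$, the operator $\beta\,\ur f\,\alpha$ acts on $W(I)\otimes K$ by
\[
\sum_{j\in J}f(V_j)\,U(x_j)\prod_{i\neq j}\frac{x_j-Qx_i}{x_j-x_i}.
\]
\end{lemma}

\begin{proof}
At a general point, $I\cong i_PV_j$ is irreducible and $\ur(r_PI)^\flat=\bigoplus_{j\in J}V_j$. The unit of the second adjunction is given by the open Bruhat cell. Consequently the counit restricts on $i_{\bar P}V_j$ to the standard intertwining operator $i_{\bar P}V_j\to i_PV_j$. Let $c_j$ be the scalar by which this operator acts on $W_M(V_j)$. Our operator is $\sum_jf(V_j)c_j$. Let $c'_j$ be the scalar attached to the intertwining operator in the opposite direction.

Put $d_j=\prod_{i\neq j}(x_j-x_i)$. The integrals defining the two operators are formal series in the twisting variables with integral coefficients. By factorization into rank one operators, they become regular after multiplication by $d_j$. Hence $d_jc_j$ and $d_jc'_j$ lie in $\cT$. The formula for the Plancherel measure \cite{Sha,AP} gives
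\[
(d_jc_j)(d_jc_j')=(\text{unit})\cdot\prod_{i\neq j}(x_j-Qx_i)(Qx_j-x_i).
\]
At a general point of a component of the hypersurface $x_j=Qx_i$, the first operator factors through a product with a factor $Z(\rho_y)$. So $c_j$ vanishes there by (M4). In the same way $c'_j$ vanishes where $Qx_j=x_i$. These hypersurfaces are reduced and not contained in the special fibre, and $\cT$ is factorial. We conclude that
\[
c_j=U_j\prod_{i\neq j}\frac{x_j-Qx_i}{x_j-x_i},\qquad U_j\in\cT^\times.
\]

The scalar $c_j$ depends only on the isomorphism class of $V_j$. So $U_j$ involves the variables $w_i$, $i\in J$, only through $x_i-u$. It is symmetric in the $x_i$ with $i\in J\setminus\{j\}$, and the $U_j$ are permuted by the permutations of $J$. The symmetric functions in all variables but $x_j$ are polynomials in $x_j$ and the symmetric functions in all variables. Hence $U_j=U(x_j)$ for a unit $U$ independent of $j$.
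\end{proof}

\subsection{Division by $x-u$}
Let $\Delta$ be the element of the Bernstein centre of $G_j$ over $K$ whose value on a cuspidal support is
\[
\prod(y-u)(y-u^{-1}),
\]
the product being over its members of the form $\rho_y$. Since $u\neq\pm1$ in $K$, $\Delta$ is nonzero on every symmetric family. By Proposition~\ref{prop-families}, it acts injectively on $S_{j,K}$ for every $j$. Put
\[
\cN=W_M\bigl((r_PS)^\flat\bigr),\qquad g=x-u+(u-1)\ur.
\]

\begin{lemma}\label{lem-divide}
The element $x-u$ acts injectively on $\cN$, and $g\,\alpha(W(S))\subset(x-u)\cN$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem-geometric}, only the open and the closed orbit survive $\flat$. This gives an exact sequence of torsion-free $\Lambda$-modules
\[
0\to\cN^\circ\to\cN\to W_M\bigl((S_b\otimes S_{m-b})^\flat\bigr)\to0,\qquad \cN^\circ=W_M\bigl((B_b\times S_{m-2b})^\flat\bigr).
\]
Over $K$, the representations of $G_b$ which contribute to the last term are distinguished, and their reductions contain $\bar\rho_u$. By $(*)$ the only candidate is $\rho_1$. So the last term is killed by $x-1$ and by $g$, and $g\cN\subset\cN^\circ$.

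Next we show that $x-u$ is injective on $B_b^\flat/\varpi$. The completed excursion algebra acts on $B_b^\flat$ through a subalgebra of a finite product of copies of $\Lambda[[x-u]]$, one for each residue disc of cuspidal representations. This subalgebra is finite over $\Lambda[[x-u]]$. Hence the kernel in question is killed by a nonzero polynomial over $\Fl$ in a central uniformizer of $G_b$. Such a polynomial acts injectively on compactly supported functions, and $\widehat\cZ$ is flat over $\cZ$. So the kernel is zero. The same argument applies to $B_b^\flat$ itself. By exactness, $x-u$ is injective on $\cN^\circ$ and on $\cN^\circ/\varpi$. It is therefore injective on $\cN$, and $\cN^\circ/(x-u)\cN^\circ$ is torsion-free.

It now suffices to show that the image of $g\alpha$ in $\cN^\circ_K/(x-u)$ is zero. Since $u\neq1$, this quotient equals $\cN_K/(x-u)$. On the part killed by $\ur$ we have $g=x-u$, and there is nothing to prove. On the other part, $\alpha$ is obtained by applying $W$ to a map of representations
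\[
S_K\longrightarrow\rho_u\times\rho_{1/u}\times S_{m-2b,K}.
\]
By (M4), it is enough to prove that this map lands in $Z(\rho_{x_0})\times S_{m-2b,K}$. Since $S_{m-2b,K}$ embeds in $S'=S_{m-2b,K}[\Delta^{-1}]$, this follows from
\[
\Hom_G(S_K,\St(\rho_{x_0})\times S')=0.
\]
To see this vanishing, use Frobenius reciprocity and Lemma~\ref{lem-geometric} for the type $(2b,m-2b)$. The piece with $m_{12}=0$ has no nonzero map to $\St(\rho_{x_0})\otimes S'$, by \eqref{eq-bad}. A nonzero map from a piece with $m_{12}>0$ would force $\rho_u^*=\rho_{1/u}$ or $\rho_{1/u}^*=\rho_u$ into the cuspidal support of the second factor of its image. Then $\Delta$ would act nilpotently on a nonzero subrepresentation of $S'$, which is impossible.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lem-divide} we may define a $\widehat\cZ$-linear endomorphism of $W(S)$ by
\[
\theta=\beta\circ\Bigl(\frac{g}{x-u}-1\Bigr)\circ\alpha=\beta\circ\frac{(u-1)\ur}{x-u}\circ\alpha .
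\]
Its image is contained in that of $\beta$. The next proposition is therefore the desired contradiction, and it completes the proof of (a)$\Rightarrow$(c).

\begin{proposition}
The endomorphism $\theta$ is bijective.
\end{proposition}

\begin{proof}
The element $\Delta(u-1)\ur/(x-u)$ is regular on the components which contribute to $\cN_K$. So $\Delta\theta$ is the value on $S_K$ of a natural endomorphism $T$ of the functor $W$ on $K$-representations. In the notation of Lemma~\ref{lem-scalar}, put
\[
\Phi(X)=\prod_i\frac{X-Qx_i}{X-x_i}.
\]
By that lemma and $Q=u^2$, the operator $T/\Delta$ acts on $W(I)$ by
\begin{equation}\label{eq-residue}
-\frac1{u+1}\sum_{j\in J}\Res_{X=x_j}\frac{U(X)\Phi(X)}{X(X-u)}\,dX
=-\frac1{u+1}\Bigl(R-\frac{U(u)\Phi(u)}u\Bigr),
\end{equation}
where $R$ is the sum of all residues in the residue disc of $u$. To compute $R$, expand each $(X-x_j)^{-1}$, $j\in J$, in powers of $(x_j-u)/(X-u)$, and take the coefficient of $(X-u)^{-1}$. This shows that $R\in\cT$, and that $R$ can be computed modulo the maximal ideal. The reduction of $\{x_i\}$ is a multiple of $\cL$, so $\Phi$ reduces to the constant $1$. Hence $R\equiv U(u)/u$.

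Now restrict to a residue polydisc $Y$ of a symmetric family, on which $W$ does not vanish. There $\Delta\neq0$ and $\{x_i\}$ is stable under inversion, so
\[
\Phi(u)=\prod_i(-ux_i)\,\frac{u-x_i^{-1}}{u-x_i}=\prod_i(-ux_i).
\]
By Lemma~\ref{lem-odd}, the $ux_i$ reduce to the elements of the finite group $Q^{\Z}\subset\Fl^\times$, all with the same odd multiplicity. The product of $-y$ over a finite subgroup of $\Fl^\times$ is $-1$. Thus $\Phi(u)\equiv-1$, although $\Phi$ reduces to $1$ as a rational function. The restriction $\theta_Y$ of \eqref{eq-residue} to $Y$ is therefore an integral function with
\[
\theta_Y\equiv-\frac{2U(u)}{u(u+1)}.
\]
As $\ell\neq2$, it is a unit.

There are finitely many such $Y$, and their rings of functions are finite over $\widehat\cZ$. So there is a polynomial $\mathsf p$ over $\widehat\cZ$ with $\mathsf p(0)=1$ and $\mathsf p(\theta_Y)=0$ for all $Y$. The natural endomorphism $\Delta^{\deg\mathsf p}\,\mathsf p(T/\Delta)$ then vanishes on every symmetric family. By Proposition~\ref{prop-families} it is nilpotent on $W(S_K)$. Since $\Delta$ is injective on $W(S_K)$ and $W(S)$ is torsion-free, $\mathsf p(\theta)$ is nilpotent on $W(S)$. As $\mathsf p(0)=1$, $\theta$ is invertible.
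\end{proof}

\section{The converse direction}\label{sec-converse}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)} in Theorem~\ref{thm-main}]
We first check that $\phi$ is irreducible or a cycle. Otherwise, by Section~\ref{sec-modular}, we have $e=2$ and $m=n$ is odd. Moreover $\phi=\phi'\oplus\phi'^*$, where $\phi'$ is either irreducible of dimension $n\geq3$ or a self-dual cycle. In both cases \eqref{eq-pair} applies and contradicts (2).

If $\phi$ is irreducible, let $\tilde\phi$ be its lift $\sigma_{\pm1}$. It is symplectic, and $\varepsilon_\chi(\tilde\phi)=\varepsilon_\chi(\phi)$ by Lemma~\ref{lem-reduction}, because $\dim\phi\geq4$. If $\phi$ is reducible, Lemma~\ref{lem-lift} provides an irreducible lift $\tilde\phi$ with the same two properties. In either case $\tilde\phi$ is the parameter of a cuspidal $K$-representation of $G$, which is distinguished by Theorem~\ref{thm-complex}.
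\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)} in Theorem~\ref{thm-main}]
Let $\tilde\pi$ be as in (b). It is self-dual, hence a quotient of $S_K$. The cuspidal part of $S_K$ is semisimple, so $\tilde\pi$ embeds in $S_K$. We may assume that the embedding is defined over the fraction field of $\Lambda$. Then $\mathsf L=\tilde\pi\cap S$ is a lattice in $\tilde\pi$, and $\mathsf L/\varpi$ embeds in $S/\varpi$. Any irreducible subrepresentation of $\mathsf L/\varpi$ is cuspidal with parameter $\phi$. Evaluation at $1$ shows that it is distinguished.
\end{proof}

\appendix
\section{Complex cuspidal representations}\label{appendix}

We prove Theorem~\ref{thm-complex}, for an arbitrary unitary character $\chi$. The idea of reading off distinction from the functional equation of an open intertwining period is due to Matringe \cite{Mat25}. For $\chi=1$ the functional equation is studied in \cite{MOY,Mat25}. We obtain it from a global period over a compact quotient, so that no truncation is needed.

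\subsection{The functional equation}
In this subsection, $F$ is any local field of characteristic zero and $E=F[\delta]$, $\delta^2\in F^\times$, is a quadratic \'etale algebra. Let $A$ be a central simple algebra of degree $N$, with $A^\times$ of split rank $j$. Assume that $E$ or $A_E=A\otimes E$ is split. Identify $A^2$ with $A_E$ by $(x,y)\mapsto x\delta+y$. Right multiplication embeds $A_E^\times$ in $\GL_2(A)$. For an irreducible representation $\pi$ of $A^\times$, put $I(s)=\pi\nu^s\times\pi^*\nu^{-s}$ and, for $\operatorname{Re}s$ large,
\[
J_\pi(s)f=\int_{A^\times\backslash A_E^\times}\langle f(h)\rangle\,\chi(h)\,dh,\qquad f\in I(s),
\]
where $\langle\ \rangle$ is the natural pairing on $\pi\otimes\pi^*$. Let $M(s):I(s)\to\pi^*\nu^{-s}\times\pi\nu^s$ be the standard intertwining operator, defined with the permutation matrix and the self-dual measure. Let $\phi$ be the parameter of $\pi$, $\phi_E$ its restriction to $E$, and $\omega_\pi$ the central character. The additive characters below are $\psi$ and $\psi\circ\tr_{E/F}$.

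\begin{proposition}\label{prop-FE}
Let $F$ be $p$-adic, let $A$ be a matrix algebra over $F$ or over a quaternion algebra, and let $\pi$ be unitary and cuspidal. Then $J_{\pi^*}(-s)M(s)=\Gamma(s)J_\pi(s)$, where
\[
\Gamma(s)=\frac{(-1)^{N-j}}{\omega_\pi(4\delta^2)\,\chi(2\delta)^N\,|4\delta^2|^{Ns}}\cdot
\frac{\gamma(s+\frac12,\phi_E\otimes\chi)\,\gamma(2s+1,\wedge^2\phi\otimes\xi)}{\gamma(2s,\Sym^2\phi\otimes\xi)}.
\]
\end{proposition}

\begin{proof}
We first prove the same formula in two other cases.

\emph{Step 1: $A$ is a division algebra and $\pi=\mu$ is a character.} Let $\Phi$ be a Schwartz function on $A^2$, and let $\Psi$ be its Fourier transform, viewed as a function on columns. Put
\begin{align*}
f_\Phi(g)&=\mu\nu^{s+N/2}(g)\int_{A^\times}\Phi((0,a)g)\,\mu^2\xi\nu^{2s+N}(a)\,d^\times a,\\
f'_\Psi(g)&=\mu\nu^{s-N/2}(g)\int_{A^\times}\Psi(g^{-1}\,{}^t(a,0))\,(\mu^2\xi)^{-1}\nu^{N-2s}(a)\,d^\times a.
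\end{align*}
For general $s$ the $f_\Phi$ span $I(s)$. The value $M(s)f_\Phi(1)$ is $\omega_\pi(-1)$ times the integral of $\int_A\Phi(a,y)\,dy$ against $\mu^2\xi\nu^{2s}(a)\,d^\times a$. So the Godement--Jacquet functional equation for $A$ gives
\[
M(s)f_\Phi=(-1)^{N-1}\omega_\pi(-1)\,\gamma(2s-\tfrac{N-1}2,\phi\otimes\mu\xi)^{-1}f'_\Psi.
\]
Next, $J_\pi(s)f_\Phi$ is the Godement--Jacquet integral of $\Phi$ on $A_E$ at $s+\frac12$, for the character $\mu_E\chi$, where $\mu_E=\mu\circ N_{E/F}$. The pairing $\tr_{E/F}\Trd$ identifies the column ${}^t(a,0)$ with $a/2\delta\in A_E$, and its self-dual measure is $|4\delta^2|^{N^2/2}dx\,dy$. So the functional equation for $A_E$ gives
\[
J_{\pi^*}(-s)f'_\Psi=\omega_\pi(-4\delta^2)^{-1}\chi(2\delta)^{-N}|4\delta^2|^{-Ns}\,\gamma(s+\tfrac12,\phi_E\otimes\chi)\,J_\pi(s)f_\Phi.
\]
After semisimplification, $\Sym^2\phi=(\wedge^2\phi)\nu\oplus\phi\mu\nu^{-(N-1)/2}$. The formula follows.

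\emph{Step 2: $A$ is split and $\pi$ is a subquotient of $\mu_1\times\dots\times\mu_N$.} The identity passes to subquotients, so we may take the full principal series. Let $B=TU$ be the Borel subgroup of $A^\times$. Writing $\langle\ \rangle$ as an integral over $B\backslash A^\times$ turns $J_\pi(s)$ into an integral over $B\backslash A_E^\times$. We integrate first over $U\backslash U_E$, then over $T\backslash T_E$, and then over the compact space $B_E\backslash A_E^\times$. The first integral is the standard intertwining operator $M_1$ from the order $(\mu_1,\dots,\mu_N,\mu_1^*,\dots,\mu_N^*)$ to the order $(\mu_1,\mu_1^*,\dots,\mu_N,\mu_N^*)$. The second is $\bigotimes_iJ_{\mu_i}(s)$.

Factor $M(s)=M_3M_2M_1$, where $M_2$ exchanges each $\mu_i$ with $\mu_i^*$. The operator $M_1$ attached to $(\pi^*,-s)$ is the reverse of $M_3$, and their composite is the scalar
\[
\prod_{i<k}\frac{\gamma(2s+1,\mu_i\mu_k\xi)}{\gamma(2s,\mu_i\mu_k\xi)}.
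\]
Together with Step 1 for $N=1$, this proves the formula. When all data are unramified, the same decomposition and the Gindikin--Karpelevich formula show that the value of $J_\pi(s)$ on the spherical vector is
\begin{equation}\label{eq-unram}
\frac{L(s+\frac12,\phi_E\otimes\chi)\,L(2s,\wedge^2\phi\otimes\xi)}{L(2s+1,\Sym^2\phi\otimes\xi)}.
\end{equation}

\emph{Step 3: the cuspidal case.} Global objects are underlined. Choose a quadratic extension $\ul E/\ul F$ of number fields and a unitary Hecke character $\ul\chi$ which give $E/F$ and $\chi$ at a place $v_0$. Choose a central simple algebra $\ul A$ with $\ul A_{v_0}=A$, with invariant $1/N$ at a nonempty finite set of finite places split in $\ul E$, and split elsewhere. Then $\ul A$ and $\ul A\otimes\ul E$ are division algebras.

Form the Poincar\'e series of a test function which lies in the Bernstein component of $\pi$ at $v_0$, is the characteristic function of a maximal compact subgroup at the other finite places, and has small support at infinity. This yields a unitary automorphic representation $\ul\pi$ of $\ul A^\times(\A)$ whose component at $v_0$ is an unramified twist of $\pi$, and whose other components are covered by Steps 1 and 2. The twist only shifts $s$.

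Let $\ul H=(\ul A\otimes\ul E)^\times$. This group is anisotropic modulo the centre of $\GL_2(\ul A)$, and its rational points act transitively on $\mathbb P^1(\ul A)$. So the $(\ul H,\ul\chi)$-period of the Eisenstein series attached to $\ul\pi\nu^s\otimes\ul\pi^*\nu^{-s}$ converges, and for $\operatorname{Re}s$ large it unfolds to $\prod_vJ_{\ul\pi_v}(s)$. The functional equation of the Eisenstein series gives $J_{\ul\pi^*}(-s)M(s)=J_{\ul\pi}(s)$.

By \cite{Bad}, $\ul\pi$ transfers to a discrete automorphic representation of $\GL_N$ with the same semisimplified local parameters. The partial $L$-functions in \eqref{eq-unram} therefore satisfy functional equations whose local factors are those of the parameters; for the twisted squares this is \cite{Sha,She}. Combining these with \eqref{eq-unram} and the Gindikin--Karpelevich formula, we obtain the product of the asserted identities over a large finite set of places. The identity holds at every place other than $v_0$, so it holds at $v_0$.
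\end{proof}

\subsection{Proof of Theorem~\ref{thm-complex}}
Let $\pi=\rho$ be self-dual and cuspidal, and let $A=\Mat_j(C)$. By the geometric lemma, only two orbits contribute to the $(H_{2j},\chi^{-1})$-coinvariants of the family $I(s)$. The open orbit gives a free module of rank one, on which $J_\pi(s)$ is entire and nowhere zero. The closed orbit contributes only where $\pi\nu^s$ is distinguished. Hence:
\begin{itemize}
\item[$(\dagger)$] If $\pi\nu^s$ is not distinguished, then $J_\pi$ is regular and nonzero at $s$, and it spans $\Hom_{H_{2j}}(I(s),\chi^{-1})$.
\end{itemize}

\begin{proof}[Proof of \textup{(ii)}]
The central character shows that $(\dagger)$ applies at $s=\pm e/2$. As $\St(\rho)$ is the cokernel of $M(e/2)$, it is distinguished if and only if $\Gamma(e/2)=0$. At $s=e/2$, the factor $\gamma(s+\frac12,\phi_E\otimes\chi)$ has a simple pole if $\sigma$ is exceptional. The factor $\gamma(2s,\Sym^2\phi\otimes\xi)$ has a simple pole if $\sigma$ is orthogonal. In all other cases the three factors are regular and nonzero there.
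\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Suppose that $e=2$, so that $j$ is odd. Then $\phi$ is symplectic if and only if $\sigma$ is self-dual. For $V=\sigma\otimes\Ind\chi$ we have $\varepsilon(V\boxtimes\Sym^1)=\det V(-1)\det(-\Fr\mid V^{I_F})$. So $\varepsilon_\chi(\phi)=-1$ if and only if $\sigma$ is exceptional. In that case $\rho$ is a character of $D^\times$ extending $\chi^{-1}$, and it is distinguished.

Now let $e=1$. Assume that $\phi$ is symplectic of dimension $N=2n$ and that $\pi$ is not distinguished. We must show that $\varepsilon_\chi(\phi)=-(-1)^j$. An isomorphism $\iota:\pi\to\pi^*$ gives a bilinear form $\langle v,\iota v'\rangle$ on $\pi$. Let $\sgn(\pi)=\pm1$ be its sign.

For large $x\in A$, the integrand of $M(s)f(1)$ is $\nu(x)^{-2s-N}(\pi(-x^{-1})\otimes\pi^*(x))f(1)$, followed by the exchange of the two factors. By Schur orthogonality, $M(s)$ has a simple pole at $0$, and its residue is a positive multiple of the map induced by $\omega_\pi(-1)\,\iota\otimes\iota^{-1}$. By $(\dagger)$, the limit of $s\Gamma(s)$ at $0$ therefore has sign $\omega_\pi(-1)\sgn(\pi)$.

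We compute this limit from Proposition~\ref{prop-FE}. Since $\omega_\pi=\xi^{-n}$, the first factor of $\Gamma(s)$ equals $(-1)^j$ at $s=0$. The representation $V=\wedge^2\phi\otimes\xi$ is isomorphic to its contragredient, has trivial determinant, and contains the trivial representation once. So $\gamma(2s+1,V)=\gamma(-2s,V)^{-1}\sim-\gamma(2s,V)^{-1}$ as $s\to0$, and
\[
\Gamma(s)\sim-(-1)^j\,\frac{\varepsilon(\frac12,\phi_E\otimes\chi)}{\gamma(2s,\phi\otimes\phi^\vee)}.
\]
We have $\varepsilon(\frac12,\phi\otimes\phi^\vee)=\omega_\pi(-1)^{N-1}$ by \cite{BH}, and $\varepsilon(\frac12,\phi_E\otimes\chi)=\xi(-1)^n\varepsilon_\chi(\phi)$ by inductivity. Comparing signs gives
\[
\varepsilon_\chi(\phi)=-(-1)^j\,\xi(-1)^n\sgn(\pi).
\]
It remains to prove that
\begin{equation}\label{eq-sign}
\sgn(\pi)=\xi(-1)^n.
\end{equation}

For a self-dual unitary generic representation of $\GL_{2n}$ over any local field, the form is given on the Kirillov model by $\int W(p)W'(\mathsf dp)\xi(\det p)\,dp$, with $\mathsf d=\operatorname{diag}(-1,1,\dots,-1,1)$. The substitution $p\mapsto\mathsf dp$ gives \eqref{eq-sign}. This completes the proof when $C=F$.

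Let $C=D$. If $\xi$ is a square, a twist reduces \eqref{eq-sign} to the case $\xi=1$. It is then the theorem of Prasad and Ramakrishnan \cite{PR} that a discrete series of $\GL_n(D)$ with symplectic parameter is orthogonal. In general, globalize $E/F$ and $\xi$ at a place $v_0$. Choose another inert finite place $v_1$ at which $\ul\xi$ is unramified, and an irreducible symplectic parameter $\phi_1$ of dimension $2n$ at $v_1$. Extend $\ul\xi$ to a Hecke character $\ul\chi'$ of $\ul E$ which is highly ramified at $v_0$ and $v_1$. By the stability of $\varepsilon$-factors \cite{Del} and \eqref{eq-pair}, both $\phi$ and $\phi_1$ have root number $\varepsilon_{\chi'}=1$. By the case $C=F$, the corresponding cuspidal representations of $\GL_{2n}$ are distinguished with respect to $\ul\chi'$.

By \cite[Theorem 4.1]{PSP}, they are the local components of a cuspidal automorphic representation $\Pi$ with a nonzero $(\GL_n(\ul E),\ul\chi')$-period. Its unramified components are distinguished, hence self-dual. This follows from Lemma~\ref{lem-geometric} at inert places, and from the classification of generic representations with a twisted linear period \cite{Mat15} at split places. So $\Pi\cong\Pi^*$. Transfer $\Pi$ to $\GL_n(\ul D)$, where $\ul D$ is the quaternion algebra ramified exactly at $v_0$ and $v_1$ \cite{Bad}. By multiplicity one, the form $\int\varphi\varphi'\,\ul\xi$ is nonzero on the transfer. It is symmetric, so the product of the local signs is $1$. Formula \eqref{eq-sign} holds at every place other than $v_0$, and $\prod_v\ul\xi_v(-1)=1$. Hence it holds at $v_0$.
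\end{proof}

\end{document}
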